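\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ome}{\Omega_e}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\fa}{\mathfrak a}

\title[Exterior conditions for the fractional Laplacian]{Realization and domination for the fractional Laplacian with exterior conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz open set $\Om\subset\RR^n$, Claus and Warma described the Dirichlet, Neumann and Robin realizations of $(-\Delta)^s$, $0<s<1$, by closed forms on $L^2(\Om)$, and proved that the Robin semigroup lies between the other two. We give a short proof of these results. First, one completion of a square identifies all three operators. Then one test function yields positivity, domination and the submarkovian property, without any invariance or domination criterion. The Robin coefficient may be any measurable function with values in $[0,\infty]$. A direct proof of the ultracontractive bounds is included.
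\end{abstract}

\maketitle

\section{Introduction}

Fix $0<s<1$ and a nonempty bounded Lipschitz open set $\Om\subset\RR^n$, $n\ge1$, with exterior $\Ome:=\RR^n\setminus\overline\Om$. This note gives a simpler proof of the main results of Claus and Warma \cite{CW} on the operator
\[
(-\Delta)^sU(x):=\mathrm{P.V.}\int_{\RR^n}\big(U(x)-U(y)\big)k(x,y)\,dy,
\qquad k(x,y):=\frac{C_{n,s}}{|x-y|^{n+2s}}.
\]
The value of the normalizing constant $C_{n,s}>0$ will play no role.

For the classical Laplacian, the Robin heat semigroup dominates the Dirichlet one and is dominated by the Neumann one; see \cite{AW}. For $(-\Delta)^s$, Dipierro, Ros-Oton and Valdinoci \cite{DRV} introduced the nonlocal normal derivative
\[
\mathcal N^sU(y):=\int_\Om\big(U(y)-U(x)\big)k(x,y)\,dx,\qquad y\in\Ome,
\]
which leads to the problem
\begin{equation}\label{P}
(-\Delta)^sU=f\ \text{ in }\Om,\qquad \mathcal N^sU+\beta U=0\ \text{ in }\Ome.
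\end{equation}
We call any measurable $\beta:\Ome\to[0,\infty]$ a \textbf{coefficient}, and read the exterior condition as $U=0$ wherever $\beta=\infty$. The Neumann, Robin and Dirichlet cases of \cite{CW} are $\beta=0$, $0\le\beta\in L^1(\Ome)$ and $\beta=\infty$, respectively. Each $u\in L^2(\Om)$ has one extension $u_\beta$ satisfying the exterior condition, given in \eqref{ext} below. We prove the following for all coefficients.

\begin{enumerate}
\item[(i)] \textbf{Realization} (Theorem \ref{thm-real}). The energy of $u_\beta$ defines a closed, symmetric, densely defined form on $L^2(\Om)$. Its operator $A_\beta$ satisfies $A_\beta u=f$ exactly when $u_\beta$ solves \eqref{P} weakly. This gives \cite[Theorems 3.9 and 3.18]{CW}.

\item[(ii)] \textbf{Domination} (Theorem \ref{thm-dom}). The semigroups $T_\beta(t)=e^{-tA_\beta}$ are submarkovian and decrease as $\beta$ increases. In particular,
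\[
0\le T_D\le T_R\le T_N,\qquad\text{where }T_D:=T_\infty,\quad T_R:=T_\beta,\quad T_N:=T_0.
\]
This gives \cite[Theorems 4.1, 4.2 and 4.4]{CW}.

\item[(iii)] \textbf{Ultracontractivity} (Theorem \ref{thm-ultra}). For $t>0$, $T_\beta(t)$ maps $L^1(\Om)$ into $L^\infty(\Om)$, with the bounds of \cite[Theorem 4.5]{CW}.
\end{enumerate}

In \cite{CW} the three conditions are treated in turn. The proof of (i) there uses the completeness of the energy spaces, a continuity property of $\mathcal N^s$, and the spectral theory of \cite[Theorem 3.11]{DRV}. The proof of (ii) verifies the Beurling--Deny conditions and then, for each pair of semigroups, the domination criterion of Ouhabaz \cite{Ouh}. Much of the computation arises because extension does not commute with truncation: in general $(u^+)_\beta\ne(u_\beta)^+$.

We never extend a truncated function. Instead we show at the outset that $u_\beta$ can be tested against \emph{every} function of finite energy on $\RR^n$, whether or not that function satisfies the exterior condition. This identifies $A_\beta$ at once. It also permits the test function $(u_\gamma-v_\beta)^+$, which reduces (ii) to the single chain of inequalities \eqref{chain}. None of the results listed in the previous paragraph is needed. Beyond integration theory, (i) and (ii) use only the operator associated with a closed form and the spectral theorem.

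The individual ingredients are known, and the contribution is the shorter route through them. The energy identity \eqref{pyth} occurs in the proofs of \cite[Lemmas 3.12 and 3.19]{CW}, after the respective realization theorems; we prove it first. The orthogonal splitting it expresses is an instance of the one in the theory of $j$-elliptic forms of Arendt and ter Elst \cite[Section 2]{AtE}. Abstract comparison criteria in that setting, which we do not need, are due to Chill, Hauer and Kennedy \cite{CHK}. Closedness by Fatou's lemma is the usual argument for jump forms \cite[Example 1.2.4]{FOT}. Testing with a positive part is the classical proof of the weak maximum principle \cite{Sta}. Dipierro, Spadaro and Valdinoci \cite[Section 2]{DSV} apply it to the stationary nonlocal Robin problem with a fixed constant coefficient, whereas we compare resolvents for two different coefficients. For (iii) we follow the method of Nash \cite{Nash}, with an averaging over balls in the spirit of \cite[Theorem 3.1]{CK} and \cite{Wang}, and an absorption argument as in Coulhon's extrapolation \cite{Cou}. Other approaches to these exterior conditions include the reduction to a regional operator by Abatangelo \cite{Aba}, the probabilistic construction of Vondra\v cek \cite{Von}, and the variational framework of Foghem and Kassmann \cite{FK}.

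Section \ref{sec-prel} fixes notation. Section \ref{sec-real} proves (i), and Section \ref{sec-dom} proves (ii) and (iii). Section \ref{sec-open} settles a point left open in the last section of \cite{CW}.

\section{Function spaces and preliminaries}\label{sec-prel}

Functions other than coefficients are real-valued, and relations between functions hold almost everywhere. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Om)$. For a bilinear form $\fa$ we abbreviate $\fa(u):=\fa(u,u)$. We use the conventions $\infty\cdot0=0$ and $1/\infty=0$.

The Lipschitz assumption enters only through $|\partial\Om|=0$ and the following consequence of the interior cone condition: for some $c>0$,
\begin{equation}\label{density}
|\Om\cap B(x,r)|\ge c\,r^n\qquad\text{for all }x\in\Om,\ 0<r\le1.
\end{equation}

\subsection{Energy spaces and weak solutions}

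For a coefficient $\beta$ and a measurable $U:\RR^n\to\RR$, define $\E_\beta(U)\in[0,\infty]$ by
\begin{equation}\label{energy}
\begin{split}
\E_\beta(U):={}&\frac12\int_\Om\int_\Om\big(U(x)-U(y)\big)^2k(x,y)\,dx\,dy\\
&+\int_{\Ome}\left[\int_\Om\big(U(x)-U(y)\big)^2k(x,y)\,dx+\beta(y)U(y)^2\right]dy,
\end{split}
\end{equation}
and let
\[
\W_\beta:=\big\{U:\RR^n\to\RR\text{ measurable}:\ U|_\Om\in L^2(\Om),\ \E_\beta(U)<\infty\big\}.
\]
This is a vector space whose elements vanish on $\{\beta=\infty\}$, and $\W_\gamma\subset\W_\beta$ if $\beta\le\gamma$. On $\W_\beta$, the energy is the quadratic form of
\[
\E_\beta(U,V):=\frac12\iint_{\RR^{2n}\setminus(\RR^n\setminus\Om)^2}\big(U(x)-U(y)\big)\big(V(x)-V(y)\big)k(x,y)\,dx\,dy+\int_{\Ome}\beta UV\,dy,
\]
where the integrals converge absolutely by the Cauchy--Schwarz inequality. Since $\tau\mapsto\tau^+$ is nondecreasing, $1$-Lipschitz and zero at zero,
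\begin{equation}\label{plus}
Z\in\W_\beta\quad\Longrightarrow\quad Z^+\in\W_\beta\ \text{ and }\ \E_\beta(Z,Z^+)\ge0.
\end{equation}

Given $f\in L^2(\Om)$, a \textbf{weak solution} of \eqref{P} is a function $U\in\W_\beta$ with
\begin{equation}\label{weak}
\E_\beta(U,\Phi)=\int_\Om f\Phi\,dx\qquad\text{for all }\Phi\in\W_\beta.
\end{equation}
In the Neumann, Robin and Dirichlet cases, $\W_\beta$ is the space denoted in \cite{CW} by $W^{s,2}_\Om$, $W^{s,2}_{\beta,\Om}$ and $W^{s,2}_0(\overline\Om)$, respectively, and \eqref{weak} is the notion of solution used there.

\subsection{Closed forms and their semigroups}

Let $\fa$ be a nonnegative, symmetric, densely defined form on $L^2(\Om)$ which is closed, meaning that $D(\fa)$ is complete for the norm $(\fa(u)+\|u\|_2^2)^{1/2}$. Its operator $A$ is defined as follows: for $u,f\in L^2(\Om)$,
\begin{equation}\label{op}
u\in D(A),\ Au=f\quad\Longleftrightarrow\quad u\in D(\fa),\ \fa(u,v)=(f,v)\text{ for all }v\in D(\fa).
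\end{equation}
It is selfadjoint and nonnegative \cite[Section VI.2]{Kato}. Let $T(t):=e^{-tA}$. For $t>0$ and $f\in L^2(\Om)$, the spectral theorem gives $T(t)f\in D(A)$ and
\begin{gather}
T(t)f=\lim_{j\to\infty}\big(I+\tfrac tjA\big)^{-j}f\quad\text{in }L^2(\Om),\label{euler}\\
\fa\big(T(t)f\big)\le t^{-1}\|T(t/2)f\|_2^2,\label{smooth}
\end{gather}
the latter because $\mu e^{-2t\mu}\le t^{-1}e^{-t\mu}$ for $\mu\ge0$. It also gives $\|T(t)f\|_2\le e^{-\lambda t}\|f\|_2$ whenever $\fa(u)\ge\lambda\|u\|_2^2$ on $D(\fa)$.

The semigroup $T$ is \textbf{positive}, written $0\le T$, if each $T(t)$ preserves nonnegative functions. It is \textbf{submarkovian} if, in addition, $\|T(t)f\|_\infty\le\|f\|_\infty$ for all $t\ge0$ and bounded $f$. We write $S\le T$ if $|S(t)f|\le T(t)|f|$ for all $t\ge0$ and $f\in L^2(\Om)$.

\section{The three exterior conditions as one family}\label{sec-real}

Throughout this section $\beta$ is a fixed coefficient.

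\subsection{The extension}

For $y\in\Ome$ the function $k(\cdot,y)$ is positive and bounded on $\Om$, so
\[
m(y):=\int_\Om k(x,y)\,dx\in(0,\infty).
\]
Given $u\in L^2(\Om)$, put $u_\beta:=u$ in $\Om$ and
\begin{equation}\label{ext}
u_\beta(y):=\frac1{m(y)+\beta(y)}\int_\Om u(x)k(x,y)\,dx,\qquad y\in\Ome.
\end{equation}
Formula \eqref{ext} is the exterior condition in \eqref{P}, solved for $U(y)$. It gives the extensions $u_N$, $u_R$ and $u_D$ of \cite{CW} in the three cases. The map $u\mapsto u_\beta$ is linear, and $u\ge0$ implies $u_\beta\ge0$. We define
\[
D(\fa_\beta):=\{u\in L^2(\Om):\ u_\beta\in\W_\beta\},\qquad
\fa_\beta(u,v):=\E_\beta(u_\beta,v_\beta).
\]

\begin{lem}\label{lem-pyth}
If $U:\RR^n\to\RR$ is measurable and $u:=U|_\Om\in L^2(\Om)$, then
\begin{equation}\label{pyth}
\E_\beta(U)=\E_\beta(u_\beta)+\int_{\Ome}(m+\beta)(U-u_\beta)^2\,dy\qquad\text{in }[0,\infty].
\end{equation}
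Consequently $D(\fa_\beta)=\{\Phi|_\Om:\Phi\in\W_\beta\}$, and
\begin{equation}\label{test}
\E_\beta(u_\beta,\Phi)=\fa_\beta(u,\Phi|_\Om)\qquad\text{for all }u\in D(\fa_\beta),\ \Phi\in\W_\beta.
\end{equation}
\end{lem}

\begin{proof}
Fix $y\in\Ome$. The bracket in \eqref{energy} equals $p(U(y))$, where
\[
p(\tau):=\int_\Om(u(x)-\tau)^2k(x,y)\,dx+\beta(y)\tau^2.
\]
If $\beta(y)<\infty$, then $p$ is a quadratic polynomial with leading coefficient $m(y)+\beta(y)$ and minimum at $u_\beta(y)$. Hence
\[
p(\tau)=p(u_\beta(y))+\big(m(y)+\beta(y)\big)\big(\tau-u_\beta(y)\big)^2.
\]
This also holds if $\beta(y)=\infty$: then $u_\beta(y)=0$, and both sides are infinite unless $\tau=0$. Set $\tau=U(y)$, integrate over $\Ome$, and add the first term of \eqref{energy}, which depends only on $u$. This proves \eqref{pyth}.

By \eqref{pyth}, $U\in\W_\beta$ implies $u_\beta\in\W_\beta$, which gives the description of $D(\fa_\beta)$. The three terms of \eqref{pyth} are thus finite quadratic forms in $U\in\W_\beta$. Polarizing, we obtain for $U,\Phi\in\W_\beta$ with restrictions $u,\varphi$ to $\Om$,
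\[
\E_\beta(U,\Phi)=\fa_\beta(u,\varphi)+\int_{\Ome}(m+\beta)(U-u_\beta)(\Phi-\varphi_\beta)\,dy.
\]
The choice $U=u_\beta$ gives \eqref{test}.
\end{proof}

\subsection{The realization}

We can now identify the operator for all exterior conditions together.

\begin{thm}\label{thm-real}
The form $\fa_\beta$ is nonnegative, symmetric, densely defined and closed on $L^2(\Om)$. Let $A_\beta$ be its selfadjoint operator and let $u,f\in L^2(\Om)$. Then $u\in D(A_\beta)$ and $A_\beta u=f$ if and only if $u_\beta$ belongs to $\W_\beta$ and is a weak solution of \eqref{P}.
\end{thm}

\begin{proof}
Nonnegativity and symmetry are inherited from $\E_\beta$. If $\varphi\in C_c^\infty(\Om)$ is extended by zero, then $|\varphi(x)-\varphi(y)|\le L\min\{1,|x-y|\}$ for some $L$, so
\[
\E_\beta(\varphi)\le C_{n,s}L^2|\Om|\int_{\RR^n}\frac{\min\{1,|z|^2\}}{|z|^{n+2s}}\,dz<\infty.
\]
By Lemma \ref{lem-pyth}, $D(\fa_\beta)$ contains $C_c^\infty(\Om)$ and is therefore dense.

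Let $(u^j)$ be a Cauchy sequence in $D(\fa_\beta)$, and let $u$ be its limit in $L^2(\Om)$. Passing to a subsequence, we may assume that $u^j\to u$ a.e.\ in $\Om$. By \eqref{ext}, $(u^j)_\beta\to u_\beta$ at every point of $\Ome$. Fatou's lemma gives
\[
\E_\beta\big((u^j-u)_\beta\big)\le\liminf_{l\to\infty}\fa_\beta(u^j-u^l).
\]
The right side is finite and tends to zero as $j\to\infty$. So $u\in D(\fa_\beta)$ and $u^j\to u$ in the form norm, that is, $\fa_\beta$ is closed.

Finally, by Lemma \ref{lem-pyth} the test functions $v$ in \eqref{op} are exactly the restrictions $\Phi|_\Om$ with $\Phi\in\W_\beta$, and \eqref{test} turns \eqref{op} into \eqref{weak} with $U=u_\beta$.
\end{proof}

\section{Domination and its consequences}\label{sec-dom}

Let $T_\beta(t):=e^{-tA_\beta}$. We begin by comparing resolvents.

\begin{lem}\label{lem-comp}
Let $\beta\le\gamma$ be coefficients and let $h>0$. If $f,g\in L^2(\Om)$ satisfy $f\le g$ and $g\ge0$, then
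\[
(I+hA_\gamma)^{-1}f\le(I+hA_\beta)^{-1}g.
\]
\end{lem}

\begin{proof}
Call the left side $u$ and the right side $v$, so that $hA_\gamma u=f-u$ and $hA_\beta v=g-v$. Both $u_\gamma$ and $v_\beta$ lie in $\W_\beta$, and by \eqref{plus} so does
\[
\Phi:=(u_\gamma-v_\beta)^+.
\]
It suffices to show that
\begin{equation}\label{claim}
\Phi\in\W_\gamma\qquad\text{and}\qquad\E_\beta(u_\gamma,\Phi)\le\E_\gamma(u_\gamma,\Phi).
\end{equation}
Indeed, Theorem \ref{thm-real} then allows us to test both equations with $\Phi$. Together with \eqref{plus} this gives
\begin{equation}\label{chain}
\begin{split}
0\le h\,\E_\beta(u_\gamma-v_\beta,\Phi)&\le h\,\E_\gamma(u_\gamma,\Phi)-h\,\E_\beta(v_\beta,\Phi)\\
&=\int_\Om(f-g)\Phi\,dx-\int_\Om(u-v)\Phi\,dx\le-\|(u-v)^+\|_2^2,
\end{split}
\end{equation}
whence $u\le v$.

If $\gamma=\beta$, then \eqref{claim} is trivial, so the lemma holds in that case. Applied with $f=0$, this case shows that $v\ge0$, and hence $v_\beta\ge0$. For general $\gamma\ge\beta$ we therefore have $0\le\Phi\le(u_\gamma)^+$. It follows that $\int_{\Ome}\gamma\Phi^2\,dy\le\int_{\Ome}\gamma u_\gamma^2\,dy<\infty$ and that $u_\gamma\Phi\ge0$. These two facts give the two parts of \eqref{claim}.
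\end{proof}

\begin{thm}\label{thm-dom}
If $\beta\le\gamma$ are coefficients, then
\begin{equation}\label{dom}
|T_\gamma(t)f|\le T_\beta(t)|f|\qquad\text{for all }t\ge0,\ f\in L^2(\Om).
\end{equation}
For every coefficient $\beta$, the semigroup $T_\beta$ is submarkovian and
\[
0\le T_D\le T_\beta\le T_N.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem-comp} applied to $\pm f$, the inequality $|f|\le g$ implies $|(I+hA_\gamma)^{-1}f|\le(I+hA_\beta)^{-1}g$. By induction,
\[
|(I+hA_\gamma)^{-j}f|\le(I+hA_\beta)^{-j}|f|\qquad\text{for all }j\ge1.
\]
For $t>0$, take $h=t/j$ and use \eqref{euler} to obtain \eqref{dom}; the case $t=0$ is trivial.

Taking $\gamma=\beta$ and $f\ge0$ shows that every $T_\beta$ is positive. Since $0\le\beta\le\infty$, \eqref{dom} also gives $T_\infty\le T_\beta\le T_0$. The Neumann extension of the constant $1$ is the constant $1$, so $A_01=0$ and $T_0(t)1=1$. Hence $|T_\beta(t)f|\le T_0(t)|f|\le\|f\|_\infty$ for bounded $f$.
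\end{proof}

This completes the proof of (i) and (ii). It remains to establish the smoothing estimates.

\begin{thm}\label{thm-ultra}
Let $\beta$ be a coefficient and put $\nu:=n/(2s)$.
\begin{enumerate}
\item[(a)] There is $C=C(\Om,n,s)$ such that $\|T_\beta(t)f\|_\infty\le Ce^tt^{-\nu}\|f\|_1$ for all $t>0$ and $f\in L^2(\Om)$.
\item[(b)] If $\beta>0$ on a set of positive measure, there is $C'=C'(\Om,n,s,\beta)$ such that $\|T_\beta(t)f\|_\infty\le C't^{-\nu}\|f\|_1$ for all $t>0$ and $f\in L^2(\Om)$.
\end{enumerate}
By density, $T_\beta(t)$ extends to an operator from $L^1(\Om)$ to $L^\infty(\Om)$ with the same bounds.
\end{thm}

\begin{proof}
\textbf{Step 1: an inequality of Nash type.} Let $u\in D(\fa_0)$ and $0<r\le1$. Integrate the identity
\[
u(x)^2+u(y)^2=\big(u(x)-u(y)\big)^2+2u(x)u(y)
\]
over $\{(x,y)\in\Om\times\Om:|x-y|<r\}$. By \eqref{density} and \eqref{energy},
\[
2cr^n\|u\|_2^2\le2C_{n,s}^{-1}r^{n+2s}\fa_0(u)+2\|u\|_1^2.
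\]
With $h=r^{2s}$ and a constant $K=K(\Om,n,s)$, this becomes
\begin{equation}\label{nash}
\|u\|_2^2\le K\big(h\,\fa_0(u)+h^{-\nu}\|u\|_1^2\big),\qquad0<h\le1.
\end{equation}

\textbf{Step 2: from $L^1$ to $L^2$.} Let $f\in L^2(\Om)$ and
\[
M:=\sup_{0<t\le1}t^\nu\|T_0(t)f\|_2^2\le\|f\|_2^2<\infty.
\]
By \eqref{dom} and symmetry, $\|T_0(t)f\|_1\le(|f|,T_0(t)1)=\|f\|_1$. By \eqref{smooth}, $\fa_0(T_0(t)f)\le2^\nu t^{-1-\nu}M$ for $0<t\le1$. Fix $\varepsilon\in(0,1]$ with $2^\nu K\varepsilon\le\frac12$. Apply \eqref{nash} to $u=T_0(t)f$ with $h=\varepsilon t$, multiply by $t^\nu$, and take the supremum over $0<t\le1$. We get
\[
M\le\tfrac12M+K\varepsilon^{-\nu}\|f\|_1^2,
\]
so $M\le K_1\|f\|_1^2$ with $K_1:=2K\varepsilon^{-\nu}$. Applying this to $|f|$ and using \eqref{dom},
\begin{equation}\label{onetwo}
\|T_\beta(t)f\|_2^2\le K_1t^{-\nu}\|f\|_1^2,\qquad0<t\le1.
\end{equation}

\textbf{Step 3: from $L^1$ to $L^\infty$.} Let $\lambda\ge0$ be such that $\fa_\beta(u)\ge\lambda\|u\|_2^2$ on $D(\fa_\beta)$. For $t>0$ put $\tau:=\frac12\min\{t,1\}$. By \eqref{onetwo}, for $f,g\in L^2(\Om)$,
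\[
|(T_\beta(t)f,g)|=\big|\big(T_\beta(t-2\tau)T_\beta(\tau)f,\,T_\beta(\tau)g\big)\big|
\le K_1\tau^{-\nu}e^{-\lambda(t-2\tau)}\|f\|_1\|g\|_1.
\]
Taking the supremum over $\|g\|_1\le1$, we obtain
\[
\|T_\beta(t)f\|_\infty\le2^\nu K_1\min\{t,1\}^{-\nu}e^{-\lambda(t-1)^+}\|f\|_1.
\]
The choice $\lambda=0$ gives (a), and any admissible $\lambda>0$ gives (b). Under the hypothesis of (b), there are a bounded set $E\subset\Ome$ of positive measure and $\delta>0$ such that $\beta\ge\delta|\Om|$ on $E$ and $k\ge\delta$ on $\Om\times E$. Then, by \eqref{energy},
\[
\fa_\beta(u)\ge\delta\int_E\int_\Om\Big[\big(u(x)-u_\beta(y)\big)^2+u_\beta(y)^2\Big]dx\,dy\ge\frac{\delta|E|}2\|u\|_2^2,
\]
so $\lambda=\delta|E|/2$ is admissible.
\end{proof}

\begin{remark}
We add two comments on the hypotheses.
\begin{enumerate}
\item[(a)] The condition on $\beta$ in Theorem \ref{thm-ultra}(b), which is implicit in \cite[Theorem 4.5]{CW}, is necessary because $T_0(t)1=1$. The proof uses no Sobolev exponent, so it covers $n\le2s$ as well.
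\item[(b)] Theorems \ref{thm-real} and \ref{thm-dom} do not use \eqref{density}, and hold for every bounded open set with $|\partial\Om|=0$. For the Dirichlet condition alone, any bounded open set is allowed, as in \cite[Section 3.1]{CW}. To see this, replace $\Ome$ by $\RR^n\setminus\Om$ and let $u_\infty$ be the extension by zero. The description of $D(\fa_\infty)$ and \eqref{test} then hold by definition, and the proofs of Theorem \ref{thm-real} and of the positivity of $T_\infty$ are unchanged.
\end{enumerate}
\end{remark}

\section{On an open problem}\label{sec-open}

In \cite[Section 5, item (5)]{CW}, Claus and Warma consider the form $\frac12(\fa_0+\fa_\infty)$ with domain $D(\fa_\infty)$, and leave open whether its operator is a realization of $(-\Delta)^s$. It is the Robin realization with the coefficient $\beta=m$, which need not be integrable. In the normalization of \cite{Aba}, this is the Robin condition with constant parameter $\frac12$.

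Indeed, let $u\in L^2(\Om)$. In $\Ome$ we have $u_\infty=0$ and $u_m=\frac12u_0$. Using \eqref{pyth} with $\beta=0$, first for $U=u_\infty$ and then for $U=u_m$, we find
\begin{align*}
\E_\infty(u_\infty)&=\E_0(u_\infty)=\E_0(u_0)+\int_{\Ome}mu_0^2\,dy,\\
\E_m(u_m)&=\E_0(u_m)+\frac14\int_{\Ome}mu_0^2\,dy=\E_0(u_0)+\frac12\int_{\Ome}mu_0^2\,dy.
\end{align*}
These identities hold in $[0,\infty]$. Hence $D(\fa_m)=D(\fa_\infty)$ and $\fa_m=\frac12(\fa_0+\fa_\infty)$, and Theorem \ref{thm-real} describes the operator.

The same item of \cite{CW} asks, more generally, which symmetric semigroups between $T_D$ and $T_N$ come from a measure on the exterior. The argument above does not address that question.

\end{document}
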